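\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\dt}{\bullet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title[Decomposition over a Noetherian base]{Decomposition of direct images of canonical sheaves over a Noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Koll\'ar \cite{kollar1,kollar2} showed that for a projective map $f:X\to Y$ of complex varieties with $X$ smooth, the sheaves $R^pf_*\omega_X$ are torsion free on $f(X)$, and that $\R f_*\omega_X$ is the direct sum of their shifts. The splitting can also be obtained from Hodge modules \cite{saito}, from harmonic forms \cite{takegoshi,fujisawa}, or from semistable reduction \cite{arapura}. Each of these proofs needs $Y$ to be a variety or a complex space. Murayama \cite{murayama} extended the vanishing and injectivity theorems, and with them torsion freeness, to schemes of characteristic zero. His results do not include the splitting. The difficulty came up again when Koll\'ar and Kov\'acs \cite{kk} proved that for a flat projective map $g$ from a variety with rational singularities, the sheaves $R^ig_*\OO_X$ are locally free and $\R g_*\OO_X$ splits. They expect this to hold over general base schemes of characteristic zero, but point out that it is not clear how to extend the Hodge theory in their proof \cite[Remarks 2]{kk}. For a Dedekind base, see Kim \cite{kim}.

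In this note we prove Koll\'ar's decomposition over any Noetherian $\Q$-scheme with a dualizing complex (theorem \ref{thm:kollar}), and the Koll\'ar--Kov\'acs theorem over any Noetherian $\Q$-scheme (theorem \ref{thm:flat}). Since the existence of a splitting is not a local question, we replace it by one that is. We show that an ample class induces isomorphisms
$$f_*\sHom(\Omega^p_{X/Y},\omega_X)\cong R^pf_*\omega_X .$$
For K\"ahler manifolds, the representation of higher direct images by holomorphic forms is due to Takegoshi \cite{takegoshi}. When $X$ and $Y$ are regular, these isomorphisms are part of a hard Lefschetz theorem for the duals of the exterior powers of the cotangent complex (theorem \ref{thm:regular}). This form of Saito's direct image theorem makes sense for all regular schemes, and it is stable under filtered limits. We can therefore reduce it to the case of varieties by Popescu's theorem, in a way close to the approximation used by Yang \cite{yang} for the $\ell$-adic decomposition theorem on rigid spaces. The isomorphisms also show that the depth of each $R^pf_*\omega_X$ is at least the codimension of the fibre (theorem \ref{thm:depth}). This bound is sharp, and appears to be new even for varieties. Local freeness for flat maps follows from it.

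The first section sets up the complexes and states the results that we quote. The proofs are in the second. All schemes are Noetherian $\Q$-schemes. A map is projective if it is proper and carries a relatively ample line bundle. A complex splits if it is isomorphic in the derived category to the sum of its shifted cohomology sheaves.

\section{Some duality theory}

We begin with singularities. Quasi-excellent schemes of characteristic zero have projective resolutions \cite{temkin}. Such a scheme $X$ has {\em rational singularities} if it is normal and $\R\pi_*\OO_{\tilde X}=\OO_X$ for a resolution $\pi:\tilde X\to X$. The choice of $\pi$ is immaterial \cite{cr}, and the condition can be tested on the completed local rings at closed points. We say that an arbitrary scheme has rational singularities if all of its completed local rings do. Regular schemes are examples. A scheme with rational singularities is normal, and it is Cohen--Macaulay by duality and the Grauert--Riemenschneider theorem of \cite{murayama}. If $X$ is proper over a local ring $A$, then the closed points of $X$ and of $X\otimes_A\hat A$ have the same completed local rings. So this base change preserves rational singularities.

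Suppose that $f:X\to Y$ is proper, that $X$ has rational singularities, and that $Y$ has a dualizing complex $\omega_Y^\dt$. On each component of $X$, the complex $f^!\omega_Y^\dt$ is a shift of a maximal Cohen--Macaulay sheaf, which we call $\omega_X$. For a resolution $\pi$, duality gives a trace isomorphism $\R\pi_*\omega_{\tilde X}\cong\omega_X$. We will need the extension theorem of Kebekus and Schnell \cite{ks}. It is proved over $\C$, and the following form results from GAGA and extension of scalars.

\begin{thm}[Kebekus--Schnell]\label{thm:ks}
Let $X$ be a projective variety with rational singularities over a field of characteristic zero. Then every regular differential form on the smooth locus of $X$ extends to a regular form on any resolution.
\end{thm}

Now let $f:X\to Y$ be a projective map of regular schemes. It is a local complete intersection, so the cotangent complex $L_{X/Y}$ is perfect. Its determinant $\omega_{X/Y}$ is a shift of $f^!\OO_Y$ on each component. Using derived exterior powers \cite{illusie}, put
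$$W^p=\R\sHom(\Lambda^pL_{X/Y},\omega_{X/Y})$$
for $p\ge0$, and $W^p=0$ for $p<0$. These complexes lie in degrees $\ge0$, and
\begin{equation}\label{eq:H0}
W^0=\omega_{X/Y},\qquad \cH^0(W^p)=\sHom(\Omega^p_{X/Y},\omega_{X/Y}).
\end{equation}
A relatively ample line bundle has a first Chern class $\eta\in H^1(X,L_{X/Y})$. Multiplication by it induces a Lefschetz operator $\eta:W^p\to W^{p-1}[1]$.

\begin{ex}
If $f$ is smooth of relative dimension $d$, then $W^p=\Omega^{d-p}_{X/Y}$, and $\eta$ is the usual Lefschetz operator. If $f$ is a closed embedding with normal bundle $\cN$, then $W^p=\Sym^p\cN\otimes\det\cN[-p]$.
\end{ex}

All of this becomes explicit once $X$ is embedded in $\PP=\PP^N_Y$, which is always possible locally on $Y$. Suppose that $X$ has pure codimension $c$, with ideal $I$ and normal bundle $\cN$. Write $T$ for the restriction of $T_{\PP/Y}$ to $X$. Then $L_{X/Y}=[\cN^\vee\to T^\vee]$, and $W^p$ is the Koszul complex
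\begin{equation}\label{eq:koszul}
\omega_{X/Y}\otimes\left[\Lambda^pT\to\Lambda^{p-1}T\otimes\cN\to\cdots\to\Sym^p\cN\right]
\end{equation}
in degrees $0,\ldots,p$. For the bundle $\OO(1)$, the operator $\eta$ is contraction with $c_1(\OO(1))\in H^1(\PP,\Omega^1_{\PP/Y})$. Note that $W^p[p]$ lies in degrees $-N,\ldots,0$ for every $p$.

The complexes $W^p[p]$ are the graded pieces of a de Rham complex. The local cohomology sheaf $\cM=\cH^c_X(\OO_\PP)$ has an integrable connection relative to $Y$. Let $F_p\cM$ be the subsheaf killed by $I^{p+1}$ for $p\ge0$, and zero for $p<0$. Then $Gr^F_p\cM=\Sym^p\cN\otimes\det\cN$. Define
$$C=\Omega^\dt_{\PP/Y}\otimes\cM\,[N],\qquad F_pC^{-a}=\Omega^{N-a}_{\PP/Y}\otimes F_{p-a}\cM .$$
The differential is $\OO_Y$-linear, and comparison with \eqref{eq:koszul} gives $Gr^F_pC\cong W^p[p]$. Let $\rho:\PP\to Y$ be the projection. We refer to the spectral sequence of the filtered complex $\R\rho_*(C,F)$ as the {\em Hodge to de Rham spectral sequence}. Its $E_1$ terms are the sheaves $R^qf_*W^p$, and it is the usual one when $f$ is smooth. It degenerates at $E_1$ exactly when all of the maps
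\begin{equation}\label{eq:strict}
R^i\rho_*F_{p-1}C\to R^i\rho_*F_pC
\end{equation}
are injective.

\begin{thm}[Saito]\label{thm:saito}
Let $Y$ be a smooth complex variety and $X\subset\PP^N_Y$ a smooth closed subvariety. Then the maps \eqref{eq:strict} are injective, and
$$\eta^{p-q}:R^qf_*W^p\to R^pf_*W^q$$
is an isomorphism for $p\ge q\ge0$.
\end{thm}

This is \cite[thm 5.3.1]{saito} for the constant Hodge module on $X$, combined with GAGA. Here is the translation. Up to a renumbering of $F$, the direct image of the filtered right $D$-module $\omega_X$ on $\PP$ is $\omega_\PP\otimes\cM$, and its direct image on $Y$ is $\R\rho_*(C,F)\otimes\omega_Y$; see \cite{schnell}. Saito's theorem says first that this complex is strict. This is the injectivity of \eqref{eq:strict}, and it shows that the cohomology modules $H^i=R^i\rho_*C$ satisfy $Gr^F_pH^i=R^{p+i}f_*W^p$. It says secondly that $\eta^i$ maps $F_pH^{-i}$ isomorphically onto $F_{p-i}H^i$. Taking graded pieces with $i=p-q$ gives the stated isomorphism.

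Finally, we recall Deligne's criterion \cite{deligne}. A bounded complex $K$ splits if there is a map $\eta:K\to K[2]$ such that $\eta^i:\cH^{-i}(K)\to\cH^i(K)$ is an isomorphism for all $i\ge0$. A complex $K$ splits precisely when there are maps $\cH^i(K)[-i]\to K$ inducing the identity on $\cH^i$. It follows that a direct summand of a split complex splits.

\section{Main theorems}

\begin{thm}\label{thm:regular}
Let $f:X\to Y$ be a projective map of regular Noetherian $\Q$-schemes, and let $\eta$ be the class of a relatively ample line bundle.
\begin{enumerate}
\item[(a)] For any embedding $X\subset\PP^N_Y$ of pure codimension, the Hodge to de Rham spectral sequence degenerates at $E_1$.
\item[(b)] The map $\eta^{p-q}:R^qf_*W^p\to R^pf_*W^q$ is an isomorphism for $p\ge q\ge0$.
\item[(c)] For all $p$, we have $\R f_*W^p\cong\bigoplus_qR^qf_*W^p[-q]$.
\end{enumerate}
\end{thm}

No excellence is assumed here. The proof needs an approximation of $f$ in which the source and the target both stay regular. Panin \cite{panin} used Popescu's theorem to pass from smooth varieties to regular local rings, and Yang \cite[\S2.2]{yang} proved a relative version for projective schemes over Tate algebras. The next lemma is the counterpart of Yang's result for regular local rings, and rests on the same observation about local equations.

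\begin{lemma}\label{lemma:limit}
Let $A$ be a regular local ring containing $\Q$, and let $X\subset\PP^N_A$ be a regular closed subscheme of pure codimension $c$. Then $A$ is a filtered direct limit of local rings $A_\nu$ of smooth $\Q$-varieties, and there are regular closed subschemes $X_\nu\subset\PP^N_{A_\nu}$ of pure codimension $c$ such that $X_\mu=X_\nu\otimes A_\mu$ for $\mu\ge\nu$ and $X=X_\nu\otimes A$.
\end{lemma}

\begin{proof}
By Popescu's theorem \cite{popescu}, $A$ is a filtered direct limit of smooth $\Q$-algebras. Localize each of them at the preimage of the maximal ideal. This gives the rings $A_\nu$, and the maps $A_\nu\to A$ are local.

Cover $\PP^N_A$ by finitely many affine open sets, on each of which the ideal of $X$ is generated by $c$ functions. For $\nu$ large, the subscheme, the covering and the generators all descend to $A_\nu$ \cite[\S8]{ega}. We discard the other indices, and obtain compatible subschemes $X_\nu$, each defined locally by $c$ equations.

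Let $z_\nu$ be a point of the closed fibre of $X_\nu$. It is the image of a point $z$ of the closed fibre of $X$. Let $\mathfrak m_\nu$ and $\mathfrak m$ be the maximal ideals of the local rings of the two projective spaces at these points, and let $g_1,\ldots,g_c$ be the equations of $X_\nu$ at $z_\nu$. Since $X$ is regular of codimension $c$, their images are linearly independent in $\mathfrak m/\mathfrak m^2$. The map of local rings is local, so they are linearly independent in $\mathfrak m_\nu/\mathfrak m_\nu^2$. Thus $X_\nu$ is regular of codimension $c$ at $z_\nu$. By properness, every point of $X_\nu$ specializes to a point of the closed fibre, so the same holds everywhere.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:regular}]
Statements (a) and (b) can be checked on stalks, so we may assume that $Y=\Spec A$ is local and that $X$ is connected. In (b), we may replace $\eta$ by a positive multiple, and assume that it is the class of $\OO(1)$ for an embedding $X\subset\PP^N_A$. Apply lemma \ref{lemma:limit}. Each $X_\nu\to\Spec A_\nu$, together with its embedding, is a localization of a projective map of smooth $\Q$-varieties. Both statements can be checked after extending scalars to $\C$, so they hold for $X_\nu$ by theorem \ref{thm:saito}.

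It remains to pass to the limit. The conormal bundles of $X_\nu$ and $X$ are freely generated by the same local equations. So the complex \eqref{eq:koszul} for $X$ is the termwise pullback of the one for $X_\nu$. Compute cohomology with the standard affine covering of $\PP^N$, on which $\eta$ is given by the cocycle $d\log(x_i/x_j)$. The \v Cech complex of $W^p$ is then the direct limit of those of the $W^p_\nu$, compatibly with $\eta$. Filtered direct limits are exact, and (b) follows.

Similarly, $\cM$ is computed locally from the \v Cech complex of the $c$ equations, so its sections over a standard affine set form the direct limit of those of the $\cM_\nu$. A section killed by $I^{p+1}$ is killed by $I_\nu^{p+1}$ at some finite stage. Hence the \v Cech complex of $F_pC$ is the direct limit of those of the $F_pC_\nu$. So \eqref{eq:strict} is a limit of injective maps, which proves (a).

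For (c), we return to a general $Y$. As in \cite{arapura}, we apply Deligne's criterion to the sum over all degrees
$$K=\bigoplus_p\R f_*W^p[p].$$
It is bounded, by the remark after \eqref{eq:koszul} and the quasi-compactness of $Y$. The Lefschetz operators add up to a map $\eta:K\to K[2]$. The map $\eta^i:\cH^{-i}(K)\to\cH^i(K)$ is the sum over $p$ of the maps $R^{p-i}f_*W^p\to R^pf_*W^{p-i}$. These are isomorphisms by (b) when $p\ge i$, and both sides vanish when $p<i$. Therefore $K$ splits, and so do its summands.
\end{proof}

We now allow singularities. Let $f:X\to Y$ be projective, where $X$ has rational singularities and $Y$ has a dualizing complex. The class of a relatively ample line bundle in $H^1(X,\Omega^1_{X/Y})$ will again be called $\eta$. Its $p$th power is a map $\OO_X\to\Omega^p_{X/Y}[p]$. Dualizing this, we get
\begin{equation}\label{eq:comp}
f_*\sHom(\Omega^p_{X/Y},\omega_X)\to\R f_*\R\sHom(\Omega^p_{X/Y},\omega_X)\to\R f_*\omega_X[p],
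\end{equation}
where the first arrow is the inclusion of the lowest cohomology sheaf. Let
$$\lambda_p:f_*\sHom(\Omega^p_{X/Y},\omega_X)\to R^pf_*\omega_X,\qquad \lambda_p(u)=u(\eta^p),$$
be the map induced on $\cH^0$. On a resolution of $X$, the class $\eta$ is no longer ample. The following lemma lets us compare it with one that is.

\begin{lemma}\label{lemma:poly}
Let $Z$ be a smooth projective variety of dimension $d$ over a field $k$ of characteristic zero. Let $\theta\in H^1(Z,\Omega^1_Z)$ be an ample class, and let $\alpha$ be the pullback of an ample class under a birational morphism. Write $\theta^p$ and $\alpha^p$ for the maps $H^0(Z,\Omega_Z^{d-p})\to H^p(Z,\Omega^d_Z)$ given by cup product. Then $\phi=(\theta^p)^{-1}\alpha^p$ is annihilated by a polynomial with rational coefficients and nonzero constant term.
\end{lemma}

\begin{proof}
The data are defined over a finitely generated field, which embeds in $\C$. So we may suppose that $k=\C$, at the cost of allowing $Z$ to have several components. By the hard Lefschetz theorem, $\theta^p$ is invertible on $H^{d-p}(Z,\Q)$, and $\phi$ is the restriction to $H^{d-p,0}$ of the endomorphism $(\theta^p)^{-1}\alpha^p$ of this rational vector space. Thus $\phi$ is annihilated by a nonzero rational polynomial.

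The class $\alpha$ is represented by a semipositive $(1,1)$-form which is positive on a dense open set. For a holomorphic $(d-p)$-form $u\ne0$, it follows that $\int u\wedge\bar u\wedge\alpha^p\ne0$. So $\phi$ is injective, and we can divide the polynomial by the largest possible power of the variable.
\end{proof}

\begin{thm}\label{thm:kollar}
Let $Y$ be a Noetherian $\Q$-scheme with a dualizing complex, and let $f:X\to Y$ be a projective map such that $X$ has rational singularities. Then all of the maps $\lambda_p$ are isomorphisms, and
$$\R f_*\omega_X\cong\bigoplus_pR^pf_*\omega_X[-p].$$
If $Y$ is quasi-excellent, this decomposition holds for every proper map $f$ from a scheme with rational singularities.
\end{thm}

\begin{proof}
The maps $\lambda_p$ commute with localization and completion of $Y$. To show that they are isomorphisms, we may therefore assume that $Y$ is the spectrum of a complete local ring. By Cohen's theorem, $Y$ is a closed subscheme of the spectrum of a complete regular local ring. Passing to this larger scheme changes neither $\Omega^1_{X/Y}$ nor $\omega_X$. So we may assume that $Y$ is regular, and also that $X$ is integral. Let $B$ be the coordinate ring of $f(X)$, with its reduced structure, and let $k$ be the fraction field of $B$.

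Choose a projective resolution $\pi:\tilde X\to X$. Let $\theta$ be an ample class on $\tilde X$, and put $\alpha=\pi^*\eta$. We can identify $\omega_{\tilde X}$ with $\omega_{\tilde X/Y}$. Consider the modules
$$\tilde M=\Hom(\Omega^p_{\tilde X/Y},\omega_{\tilde X}),\qquad M=\Hom(\Omega^p_{X/Y},\omega_X).$$
They are torsion free over $B$, because $\omega_{\tilde X}$ and $\omega_X$ are torsion free sheaves on integral schemes dominating $\Spec B$. By \eqref{eq:H0} and the case $q=0$ of theorem \ref{thm:regular}(b), the map
$$\theta^p:\tilde M\to H^p(\tilde X,\omega_{\tilde X}),\qquad u\mapsto u(\theta^p),$$
is an isomorphism. Define $\alpha^p$ in the same way, and let $\phi=(\theta^p)^{-1}\alpha^p$. This is an endomorphism of $\tilde M$.

The generic fibre $\tilde X_k$ is a smooth projective variety, say of dimension $d$, and $\omega_{\tilde X}$ restricts to its canonical sheaf. Thus $\tilde M\otimes k=H^0(\tilde X_k,\Omega^{d-p})$. By lemma \ref{lemma:poly}, a rational polynomial with nonzero constant term annihilates $\phi$ on this space, and hence on $\tilde M$. It follows that $\phi$ has an inverse in $\Q[\phi]$. So $\alpha^p$ is an isomorphism as well.

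For $u\in\tilde M$, let $\tau(u)\in M$ be the composite
$$\Omega^p_{X/Y}\to\pi_*\Omega^p_{\tilde X/Y}\xrightarrow{\ u\ }\pi_*\omega_{\tilde X}=\omega_X .$$
Under the trace isomorphism $H^p(\tilde X,\omega_{\tilde X})\cong H^p(X,\omega_X)$, we have $\lambda_p\circ\tau=\alpha^p$. Therefore $\lambda_p$ is surjective. The sheaf $\sHom(\Omega^p_{X_k},\omega_{X_k})$ is reflexive, so $M\otimes k$ is the space of $(d-p)$-forms on the smooth locus of $X_k$, and $\tau\otimes k$ is the restriction of forms. This is onto by theorem \ref{thm:ks}. Hence $\lambda_p\otimes k$ is injective. As $M$ is torsion free, $\lambda_p$ is injective.

Now let $Y$ be arbitrary again. Composing \eqref{eq:comp} with $\lambda_p^{-1}$ gives a map $R^pf_*\omega_X[-p]\to\R f_*\omega_X$ which induces the identity on $\cH^p$. The sum of these maps is the required isomorphism.

Finally, suppose that $Y$ is quasi-excellent and that $f$ is merely proper. Chow's lemma and resolution of singularities give a resolution $\pi:\tilde X\to X$ which is projective over $Y$. Since $\R f_*\omega_X\cong\R(f\circ\pi)_*\omega_{\tilde X}$, the projective case applies.
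\end{proof}

\begin{remark}
Because the splitting is given by a formula, it can be transported to other categories. Let $f:X\to Y$ be a projective map of rigid analytic spaces over a field of characteristic zero, with $X$ smooth. Then \eqref{eq:comp} is defined as before. Over an affinoid open subset of $Y$, the space $X$ is the analytification of a regular projective scheme, and the two have the same coherent cohomology \cite{kopf}. Embedding the affinoid in a polydisc identifies their canonical sheaves. So the maps $\lambda_p$ are isomorphisms, and $\R f_*\omega_X$ splits on all of $Y$.
\end{remark}

The factorization \eqref{eq:comp} contains more information than the splitting. For $y\in Y$, let $c(y)$ be the codimension of the fibre, that is, the minimum of $\dim\OO_{X,x}$ over $x\in f^{-1}(y)$.

\begin{thm}\label{thm:depth}
Let $f:X\to Y$ be projective, with $X$ and $Y$ as in theorem \ref{thm:kollar}. Then for every $y\in f(X)$ and every $p$,
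$$\depth_yR^pf_*\omega_X\ge c(y).$$
\end{thm}

\begin{proof}
We may assume that $Y$ is local with closed point $y$. Put $Z=f^{-1}(y)$. By theorem \ref{thm:kollar}, the composite \eqref{eq:comp} is the inclusion of a direct summand isomorphic to $R^pf_*\omega_X$. So this sheaf is also a direct summand of the middle term. Consequently $H^i_y(R^pf_*\omega_X)$ is a summand of
$$H^i_Z\bigl(X,\R\sHom(\Omega^p_{X/Y},\omega_X)\bigr)=\Hom\bigl(\Omega^p_{X/Y},\R\underline\Gamma_Z(\omega_X)[i]\bigr).$$
Since $\omega_X$ is maximal Cohen--Macaulay, the complex $\R\underline\Gamma_Z(\omega_X)$ lies in degrees $\ge c(y)$. Thus the right side vanishes for $i<c(y)$.
\end{proof}

The splitting by itself would give only the bound $c(y)-p$. The theorem cannot be improved for any $p$ or $c(y)$.

\begin{ex}
Let $Z$ be a smooth complex projective variety of dimension $r>0$ with $H^r(Z,\OO_Z)\ne0$, and let $L$ be ample on $Z$. Let $X$ be the total space of $(L^{-1})^{\oplus c}$, where $c\ge1$, and let $f:X\to Y$ contract the zero section to a point $y$. Then $c(y)=c$ and $\R f_*\omega_X=f_*\omega_X$. By local duality, $H^c_y(f_*\omega_X)$ is dual to the completion of $R^rf_*\OO_X$ at $y$, which is nonzero. So $f_*\omega_X$ has depth exactly $c$. If we replace $X$ by its product with an abelian variety of dimension $\ge p$, the $p$th direct image is a nonzero sum of copies of this sheaf.
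\end{ex}

We can now extend \cite[thm 1]{kk}. Below, $\omega_{X/S}$ is the relative dualizing sheaf.

\begin{thm}\label{thm:flat}
Let $S$ be a Noetherian $\Q$-scheme, and let $g:X\to S$ be a flat projective map such that $X$ has rational singularities.
\begin{enumerate}
\item[(a)] The sheaves $R^ig_*\OO_X$ and $R^ig_*\omega_{X/S}$ are locally free and commute with arbitrary base change.
\item[(b)] The complexes $\R g_*\OO_X$ and $\R g_*\omega_{X/S}$ split.
\item[(c)] If $S$ has a dualizing complex, then $R^ig_*\omega_X\cong\omega_S\otimes R^ig_*\omega_{X/S}$ over $g(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X$ is connected and, as its image is open and closed, that $g$ is onto. By flatness, $S$ is normal and Cohen--Macaulay, and the fibres are Cohen--Macaulay of some pure dimension $d$. The complex $\R g_*\OO_X$ is perfect and commutes with base change, and its dual is $\R g_*\omega_{X/S}[d]$. So for (a) and (b), it is enough to show that $\R g_*\OO_X$ splits and has locally free cohomology.

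Suppose first that $S$ is the spectrum of a complete local ring, with canonical module $\omega_S$. Then $g^!\omega_S=\omega_X[d]$. By flatness, the closed fibre has codimension $\dim S$. Theorem \ref{thm:depth} shows that each $E^p=R^pg_*\omega_X$ is maximal Cohen--Macaulay or zero. Thus $\R\Hom(E^p,\omega_S)=\Hom(E^p,\omega_S)$, and this module is again maximal Cohen--Macaulay or zero. Duality and theorem \ref{thm:kollar} give
$$\R g_*\OO_X\cong\R\Hom(\R g_*\omega_X[d],\omega_S)\cong\bigoplus_p\Hom(E^p,\omega_S)[p-d].$$
Each of these modules is a summand of a perfect complex, and so has finite projective dimension. By the Auslander--Buchsbaum formula, it is free.

Still in the complete local case, let $G^p=R^dg_*\Omega^p_{X/S}$, and let
$$\ell_p:R^{d-p}g_*\OO_X\to G^p$$
be cup product with $\eta^p$. The complex $\R g_*\Omega^p_{X/S}$ lies in degrees $\le d$, and $\R g_*\OO_X$ has free cohomology. Therefore duality gives
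$$\Hom(\Omega^p_{X/S},\omega_X)=\Hom(G^p,\omega_S),\qquad H^p(X,\omega_X)=\Hom(R^{d-p}g_*\OO_X,\omega_S).$$
By naturality of duality applied to $\eta^p:\OO_X\to\Omega^p_{X/S}[p]$, the map $\lambda_p$ corresponds up to sign to $\Hom(\ell_p,\omega_S)$. So the latter is an isomorphism. Since $S$ is normal, $\omega_S$ is free in codimension one. The ordinary dual $\ell_p^\vee$ is then a map of reflexive modules which is an isomorphism in codimension one, and hence everywhere. We conclude that $\ell_p$ induces an isomorphism
\begin{equation}\label{eq:dual}
R^{d-p}g_*\OO_X\cong(G^p)^{\vee\vee}.
\end{equation}

Local freeness and \eqref{eq:dual} can both be checked after completion, so they hold for any $S$. For each $p$, consider the composite
$$\R g_*\OO_X\xrightarrow{\ \eta^p\ }\R g_*\Omega^p_{X/S}[p]\to G^p[p-d]\to(G^p)^{\vee\vee}[p-d],$$
where the second arrow is projection to the top cohomology sheaf. By \eqref{eq:dual}, it is an isomorphism on $\cH^{d-p}$. These maps together split $\R g_*\OO_X$, which proves (a) and (b).

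Lastly, $\omega_X\cong\omega_{X/S}\otimes^Lg^*\omega_S$ because $g$ is flat. The projection formula gives $\R g_*\omega_X\cong\R g_*\omega_{X/S}\otimes^L\omega_S$, and (c) follows from (a).
\end{proof}

Some hypothesis on the singularities of $X$ is needed, even for $R^1g_*\OO_X$. Koll\'ar and Kov\'acs ask whether $h^1(\OO)$ can jump in a flat projective family over a smooth curve, with reduced Cohen--Macaulay fibres and smooth generic fibre \cite[Question 14]{kk}. The next example shows that it can.

\begin{ex}
Let $\cE$ be the extension of $\OO(1)$ by $\OO(-1)$ on $\PP^1\times\Spec\C[t]$ whose class is $t$ times a generator of $H^1(\PP^1,\OO(-2))$. Then $\cE_t$ is trivial for $t\ne0$, and $\cE_0=\OO(-1)\oplus\OO(1)$. On $Z=\PP(\cE)$, let $L$ be the product of $\OO_Z(3)$ with the pullback of $\OO_{\PP^1}(1)$. Projecting to $\PP^1$ gives
$$H^1(Z_t,L^{-1})=H^0(\PP^1,\cE_t^\vee(-1)),$$
which is zero for $t\ne0$ and one dimensional for $t=0$. The bundle $L^2$ is very ample on the generic fibre, so it has a section $s$ there with smooth zero divisor. After multiplying $s$ by a rational function of $t$ and shrinking the base around $0$, we may assume that $s$ is regular on $Z$ and not identically zero on any fibre. The double cover $X\to Z$ defined by $s$ is flat over the base. Its generic fibre is smooth, and all of its fibres are reduced and Gorenstein. But $h^1(X_t,\OO_{X_t})=h^1(Z_t,L^{-1})$ jumps at $t=0$.
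\end{ex}

\end{document}
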